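\documentclass[leqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rl}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\uom}{{\underline \omega}}
\newcommand{\ula}{{\underline \lambda}}
\newcommand{\umu}{{\underline \mu}}
\newcommand{\uth}{{\underline \Theta}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Adiabatic calibrations via Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Calibrated geometry, anisotropic submanifolds, adiabatic limits, Fueter maps}
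\subjclass[2020]{53C38, 53C10, 58E15}

\begin{abstract}
Let $\alpha$ be a semi-calibration and $H$ a calibrated distribution. Kawai
and Pacini proved that the adiabatic limit of $\alpha$ is an anisotropic
semi-calibration, weighted by the vertical energy. We give a short proof: by
Hadamard's inequality a certain polynomial lies below an exponential and touches
it at the origin, and the theorem compares their second derivatives. No rescaled
metrics, determinant expansions or first cousin principle are needed. We then
obtain (i) the minimization properties, (ii) a linear equation for the equality
case, valid for every $\alpha$, (iii) the higher-order identities, without
induction.

On $G_2$-manifolds, the correspondences with Fueter maps and with
$G_2$-instantons follow from two direct computations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

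Calibrated geometry \cite{HL} turns a pointwise inequality between a
differential form and the volume into a minimization principle. Kawai and Pacini
\cite{KP} discovered that every such inequality has an adiabatic counterpart, in
which volume is replaced by an energy. The purpose of this paper is to give a
simpler proof of their result, in the same generality.

Part \ref{part1} deals with arbitrary semi-calibrations, Part \ref{part2} with
$G_2$-structures. No result of \cite{KP} is used in the proofs.

\subsubsection*{Note:} The proof of the main theorem is in Section
\ref{ss:main} and requires only Section \ref{s:setup}. Nothing else depends on
the section marked ($\star$).

\subsection*{Summary of Part 1.}
Fix a Riemannian manifold $(M,g)$, a semi-calibration $\alpha$ of degree $q$ and
a distribution $H$ of calibrated $q$-planes. Set $V:=H^\perp$. The statement
involves two notions.

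\subsubsection*{Adiabatic limit.}
Write $\alpha=\sum_k\alpha_k$, where $\alpha_k$ has degree $k$ along $V$.
Shrinking lengths in $V$ by the factor $\sqrt\varepsilon$ produces the form
$\alpha_\varepsilon=\sum_k\varepsilon^{k/2}\alpha_k$. Its adiabatic limit is
$\lim_{\varepsilon\to0}(\alpha_\varepsilon-\alpha_0)/\varepsilon=\alpha_2$.

\subsubsection*{Vertical energy.}
If a plane $\pi$ is the graph of a linear map $T:H_x\to V_x$, its vertical
energy is $ve(\pi)=\frac12|T|^2$. Projection onto $H_x$ gives $\pi$ a volume
form $\vol^H_\pi$.

\medskip

The main theorem of \cite{KP}, Theorem 5.2 there, is the inequality
\[
\alpha_2|_\pi\leq ve(\pi)\,\vol^H_\pi .
\]
Our proof rests on the observation that it is enough to compare $\alpha$ with the
\emph{lengths} of the vectors in a frame, rather than with the volume they span.
Lengths can be read off from Pythagoras' theorem, and they bound the value of
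$\alpha$ on the natural frame of the graph of $tT$ by $\exp(t^2ve(\pi))$. The
energy is thus visible from the start.

The goals of Part 1 are as follows.

\medskip

(i) Prove the inequality, and deduce that the submanifolds on which it is an
equality are anisotropic minimal under the closedness assumptions of \cite{KP}.
See Theorem \ref{thm:main} and Corollary \ref{cor:min}.

(ii) Describe the equality case. Corollary \ref{cor:linear} does this for every
$\alpha$. When $\alpha$ has the equality property, Proposition \ref{prop:chi}
recovers the finer identities of \cite{KP}.

(iii) Show that the one limiting step in our proof, differentiation at $t=0$,
cannot be replaced by testing $\alpha$ on a fixed finite set of planes. See
Proposition \ref{prop:finite}.

\subsection*{Summary of Part 2.}
For a $G_2$-structure with an associative distribution, the difference between
the two sides of the inequality is an explicit square. The remaining goal is:

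\medskip

(iv) Deduce from this the correspondences of \cite{KP} between adiabatic
calibrated immersions, Fueter maps and $G_2$-instantons. See Corollaries
\ref{cor:Fueter} and \ref{cor:mirror}.

\medskip

We do not revisit the explicit examples or the local existence results of
\cite{KP}.

\subsection*{Comparisons with the literature.}
The statements in (i) and (iv), and Proposition \ref{prop:chi}, are due to Kawai
and Pacini. We know of no earlier proof of the main theorem other than theirs.

\medskip

1. That proof has three ingredients. The form $\alpha_\varepsilon$ is shown to be
a semi-calibration for a rescaled metric $g_\varepsilon$
\cite[Proposition 5.1]{KP}. The first cousin principle \cite[Lemma 2.4]{HL2} is
invoked to remove $\alpha_1$. The square root of the Gram determinant of
$g_\varepsilon$ is expanded in a series, whose linear coefficient is identified
with $ve$ \cite[Lemma 4.7]{KP}. Our proof uses none of the three. It shares with
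\cite{KP} the idea of examining planes close to $H$ to second order: for $t>0$,
our parameter is their $\sqrt\varepsilon$.

2. Combining a calibration with Hadamard's inequality is a known device. It gives
the $q$-energy bound for Smith maps, see \cite[Theorem 2.40]{CKM}. Second-order
conditions at a maximum of a multilinear form are also standard in the theory of
rank-one approximation, see e.g.\ \cite{ZG}. Our contribution is to notice that
the adiabatic inequality is a condition of this kind.

3. In \cite{KP} the equality case is described under an additional hypothesis,
the equality property, and its higher-order version is proved by induction.
Corollary \ref{cor:linear} needs no such hypothesis, and Proposition
\ref{prop:chi} replaces the induction with a difference of two squares. The
equality property was used earlier by L\^e and Van\v zura \cite{LV} to compute
second variations of volume.

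4. The square in Part 2 is the pointwise form of the familiar energy identity
for the Fueter operator, cf.\ \cite{HNS}. We include it because it makes the
$G_2$ results independent of the associator and of its decomposition.

\part{General theory.}\label{part1}

\section{Planes and functionals defined via a distribution}\label{s:setup}

This section fixes the notation, which follows \cite{KP}.

A $q$-form $\alpha$ on $(M,g)$ is a \textbf{semi-calibration} if
$\alpha|_\pi\leq\vol_\pi$ for every oriented tangent $q$-plane $\pi$. When
equality holds, $\pi$ is \textbf{calibrated}. A semi-calibration satisfies
\textbf{Hadamard's inequality}
\begin{equation}\label{eq:Had}
\alpha(u_1,\dots,u_q)\leq|u_1|\cdots|u_q|
\qquad\text{for all } u_1,\dots,u_q\in T_xM.
\end{equation}
For orthogonal vectors this is the definition. In general, subtract from each
$u_i$ its projection onto the span of its predecessors: the vectors become
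orthogonal, the left side is unchanged and the right side does not increase.

Throughout Part 1, $\alpha$ is a semi-calibration and $H$ is a distribution of
calibrated, hence oriented, $q$-planes. Let $p_H,p_V$ be the projections of
$TM=H\oplus V$, where $V=H^\perp$. Write $\alpha=\sum_k\alpha_k$ with
$\alpha_k\in\Gamma(\Lambda^{q-k}H^*\otimes\Lambda^kV^*)$, and $\alpha_k=0$ for
$k>q$.

\begin{definition}
An oriented $q$-plane $\pi\subseteq T_xM$ is \textbf{positive horizontally
projectable} if $p_H:\pi\to H_x$ is an orientation-preserving isomorphism. These
planes form an open subset $G_H^+(q,M)$ of the oriented Grassmannian.
\end{definition}

Such a plane is the graph of a linear map $T:H_x\to V_x$, which may be arbitrary.
Choose a positive orthonormal basis $e_1,\dots,e_q$ of $H_x$ and set
\begin{equation}\label{eq:frame}
w_i:=Te_i,\qquad \vec v:=(e_1+w_1)\wedge\dots\wedge(e_q+w_q).
\end{equation}
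The \textbf{horizontal volume form} and the \textbf{vertical energy} of $\pi$ are
given by
\[
\vol^H_\pi(\vec v)=1,\qquad ve(\pi)=\frac12\sum_{i=1}^q|w_i|^2 .
\]
Neither depends on the basis.

Let $\Sigma$ be an oriented $q$-manifold. An immersion $\iota:\Sigma\to M$ is
positive horizontally projectable if its tangent planes are. If $\Sigma$ is
compact, integrating $\vol^H_\pi$ and $ve(\pi)\vol^H_\pi$ over the tangent planes
of $\iota$ defines the functionals $\Vol^H(\iota)$ and $VE(\iota)$.

\section{The adiabatic calibration}\label{s:adiabatic}

\subsection{The main inequality}\label{ss:main}

\begin{theorem}[{\cite[Theorem 5.2]{KP}}]\label{thm:main}
Every $\pi\in G_H^+(q,M)$ satisfies
\begin{equation}\label{eq:main}
\alpha_2|_\pi\leq ve(\pi)\,\vol^H_\pi .
\end{equation}
In other words, $\alpha_2$ is an $f$-anisotropic semi-calibration on
$G_H^+(q,M)$, i.e.\ $\alpha_2|_\pi\leq f(\pi)\vol_\pi$, for the weight
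$f(\pi)=ve(\pi)\,\vol^H_\pi/\vol_\pi$.
\end{theorem}

\begin{proof}
For $t\in\rl$, multilinearity gives
\[
P(t):=\alpha(e_1+tw_1,\dots,e_q+tw_q)=\sum_kt^k\alpha_k(\vec v).
\]
Since $|e_i+tw_i|^2=1+t^2|w_i|^2\leq\exp(t^2|w_i|^2)$, inequality \eqref{eq:Had}
yields
\begin{equation}\label{eq:exp}
P(t)\leq\exp\bigl(t^2\,ve(\pi)\bigr).
\end{equation}
Both sides equal $1$ at $t=0$, because $H$ is calibrated. The right side minus
the left thus has a minimum at $0$, so its second derivative there,
$2\,ve(\pi)-2\,\alpha_2(\vec v)$, is nonnegative.
\end{proof}

\begin{remark}\label{rem:cousin}
The first derivative vanishes at the same minimum, so
$\sum_i\alpha(e_1,\dots,w_i,\dots,e_q)=0$ for all $w_1,\dots,w_q\in V_x$. Taking
all but one of the $w_i$ to be zero shows that $\alpha_1=0$. The first cousin
principle is thus a by-product of \eqref{eq:exp}. It confirms that
$(\alpha_\varepsilon-\alpha_0)/\varepsilon\to\alpha_2$, as stated in Section
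\ref{s:intro}.
\end{remark}

\begin{definition}
A plane $\pi\in G_H^+(q,M)$ is \textbf{adiabatic calibrated} if \eqref{eq:main}
is an equality. An immersion is adiabatic calibrated if all its tangent planes
are.
\end{definition}

\begin{corollary}[{\cite[Corollaries 5.3 and 5.8]{KP}}]\label{cor:min}
Let $\Sigma$ be compact. Let $\iota,\iota':\Sigma\to M$ be homologous, positive
horizontally projectable immersions, with $\iota$ adiabatic calibrated.
\begin{enumerate}
\item If $d\alpha_2=0$, then $VE(\iota)\leq VE(\iota')$.
\item If $\alpha=\alpha_0+\alpha_2$ and $d\alpha=0$, then
$(VE+\Vol^H)(\iota)\leq(VE+\Vol^H)(\iota')$.
\end{enumerate}
\end{corollary}

\begin{proof}
Stokes' theorem and \eqref{eq:main} give
\[
VE(\iota)=\int_\Sigma\iota^*\alpha_2=\int_\Sigma(\iota')^*\alpha_2\leq VE(\iota').
\]
For (2), add $\alpha_0|_\pi=\vol^H_\pi$ to \eqref{eq:main} and argue in the same
way with $\alpha$.
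\end{proof}

Since $G_H^+(q,M)$ is open, $\iota$ is in particular a critical point of the
corresponding functional, i.e.\ it is anisotropic minimal. For noncompact
$\Sigma$ the same argument applies to compactly supported variations.

\subsection{The equality case}

For $i\neq j$ and $\eta,\zeta\in V_x$, let $\alpha^{ij}(\eta,\zeta)$ denote the
value of $\alpha$ on $(e_1,\dots,e_q)$ after replacing $e_i$ by $\eta$ and $e_j$
by $\zeta$.

\begin{corollary}\label{cor:linear}
A plane $\pi\in G_H^+(q,M)$ is adiabatic calibrated if and only if
\begin{equation}\label{eq:linear}
g(w_i,\eta)=\sum_{j\neq i}\alpha^{ij}(\eta,w_j)
\qquad\text{for all } \eta\in V_x \text{ and } i=1,\dots,q.
\end{equation}
In particular, the adiabatic calibrated planes at $x$ form a linear subspace of
$H_x^*\otimes V_x$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the quadratic form
\[
ve(\pi)-\alpha_2(\vec v)=\frac12\sum_i|w_i|^2-\sum_{i<j}\alpha^{ij}(w_i,w_j)
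\]
on $V_x^q$ is nonnegative. It therefore vanishes exactly at its critical points,
which are the solutions of \eqref{eq:linear}.
\end{proof}

Assume now that $\alpha$ has the \textbf{equality property}: there is a $q$-form
$\chi$, with values in a Riemannian vector bundle $(E,g_E)$, such that
\begin{equation}\label{eq:eqprop}
\alpha(\xi)^2+|\chi(\xi)|^2=|\xi|^2
\qquad\text{for every simple $q$-vector }\xi .
\end{equation}
Decompose $\chi=\sum_k\chi_k$ by vertical degree. For $k\geq0$, the plane $\pi$
is \textbf{$k$-vanishing} if $\chi_i(\vec v)=0$ for $1\leq i\leq k$; for $k=0$
this is no condition. The higher vertical energies of \cite{KP} are the Taylor
coefficients in
\[
R(t):=\sqrt{\det\bigl(\delta_{ij}+t^2g(w_i,w_j)\bigr)}
=\sum_{\ell\geq0}ve_\ell(\pi)\,t^{2\ell}.
\]
The determinant is $1+t^2\sum_i|w_i|^2+O(t^4)$, so $ve_0=1$ and $ve_1=ve$.

\begin{proposition}[{\cite[Corollary 5.7 and Proposition 5.12]{KP}}]
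\label{prop:chi}
Let $\pi\in G_H^+(q,M)$ and $k\geq0$.
\begin{enumerate}
\item $\pi$ is $k$-vanishing if and only if
$\alpha_{2\ell}(\vec v)=ve_\ell(\pi)$ and $\alpha_{2\ell+1}(\vec v)=0$ for
$1\leq\ell\leq k$.
\item If $\pi$ is $k$-vanishing, then
\[
\alpha_{2k+2}(\vec v)+\tfrac12|\chi_{k+1}(\vec v)|^2=ve_{k+1}(\pi),
\qquad
\alpha_{2k+3}(\vec v)+g_E\bigl(\chi_{k+1}(\vec v),\chi_{k+2}(\vec v)\bigr)=0.
\]
\end{enumerate}
In particular $\alpha_2(\vec v)+\frac12|\chi_1(\vec v)|^2=ve(\pi)$ always holds,
and $\pi$ is adiabatic calibrated if and only if $\chi_1|_\pi=0$.
\end{proposition}

\begin{proof}
Set $X(t):=\sum_it^i\chi_i(\vec v)$. Applied to
$\xi=\bigwedge_i(e_i+tw_i)$, equation \eqref{eq:eqprop} reads $P^2+|X|^2=R^2$.
Hence $X(0)=0$ and, by Remark \ref{rem:cousin},
\[
R-P=\frac{|X|^2}{R+P}=\Bigl(\frac12+O(t^2)\Bigr)|X|^2
\qquad\text{as } t\to0.
\]
Thus $X=O(t^{k+1})$ if and only if $R-P=O(t^{2k+2})$, which is (1). In that case
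the coefficients of $t^{2k+2}$ and $t^{2k+3}$ give (2).
\end{proof}

\subsection{($\star$) Finitely many planes do not suffice}

When $q=2$, inequality \eqref{eq:main} follows from a single use of
\eqref{eq:Had}:
$\alpha_2(\vec v)=\alpha(w_1,w_2)\leq|w_1||w_2|\leq ve(\pi)$. One might hope for
a similar argument in all degrees. The following example shows that there is
none for $q=3$. Calibrations on $\rl^6$ were studied systematically in
\cite{DH}, \cite{Morgan}; we verify directly the properties that we need.

Let $\rl^6=H\oplus V$, with orthonormal bases $e_1,e_2,e_3$ and
$\eta_1,\eta_2,\eta_3$. Let $\pi_0\in G_H^+(3,\rl^6)$ be the graph of
$e_i\mapsto\eta_i$.

\begin{proposition}\label{prop:finite}
Given any finite set $S$ of oriented $3$-planes in $\rl^6$, there is a $3$-form
$\alpha'=e^{123}+\alpha'_2$ such that $\alpha'|_\pi\leq\vol_\pi$ for all
$\pi\in S$, but $\alpha'_2|_{\pi_0}>ve(\pi_0)\vol^H_{\pi_0}$.
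\end{proposition}

\begin{proof}
Consider $\alpha=e^{123}+\alpha_2$, where
\[
\alpha_2:=\tfrac12\bigl(e^1\wedge\eta^{23}+e^2\wedge\eta^{31}+e^3\wedge\eta^{12}\bigr).
\]
We claim that $\alpha|_\pi<\vol_\pi$ for every oriented plane $\pi\neq H$. If
$\pi$ is not a graph over $H$ then $e^{123}|_\pi=0$, and the claim follows from
$|\alpha_2|=\sqrt3/2$.

For the graph of $T$, set $\sigma:=\sum_{i<j}(T_{ii}T_{jj}-T_{ij}T_{ji})$ and let
$m$ be the sum of the squares of the $2\times2$ minors of $T$. Then
$\alpha(\vec v)=1+\sigma/2$. Estimating each product by
$|ab|\leq\frac12(a^2+b^2)$ gives $\sigma\leq|T|^2$, and Cauchy--Schwarz gives
$\sigma^2\leq3m$. Therefore
\[
\alpha(\vec v)^2\leq1+|T|^2+\tfrac34m\leq1+|T|^2+m+(\det T)^2=|\vec v|^2 .
\]
Equality throughout forces $m=0$, hence $\sigma=0$, hence $T=0$. Since $\alpha$
is negative on $H$ with the reversed orientation, the claim follows.

On $\pi_0$ we have $\alpha_2(\vec v)=\frac32=ve(\pi_0)$. As $S$ is finite and
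$\alpha_2|_H=0$, the form $\alpha':=\alpha+\delta\alpha_2$ has the required
properties for small $\delta>0$.
\end{proof}

\part{Applications to $G_2$ geometry.}\label{part2}

\section{The $G_2$ case: Fueter maps and mirror symmetry}\label{s:G2}

Let $\varphi$ be a $G_2$-structure on a $7$-manifold $M$ and let $H$ be an
associative, i.e.\ $\varphi$-calibrated, distribution.

\subsection{Review of $G_2$ geometry}

The group $G_2$ acts transitively on associative planes \cite[Chapter IV]{HL}.
At each point there are thus orthonormal coframes $e^1,e^2,e^3$ of $H$ and
$\eta^4,\dots,\eta^7$ of $V$ in which $\varphi=\ula+\uom$ and
$*\varphi=\uth+\umu$, where
\begin{gather*}
\ula=e^{123},\qquad \uom=\sum_ie^i\wedge\omega_i,\qquad
\uth=e^{23}\wedge\omega_1+e^{31}\wedge\omega_2+e^{12}\wedge\omega_3,\qquad
\umu=\eta^{4567},\\
\omega_1=\eta^{45}+\eta^{67},\qquad\omega_2=\eta^{46}-\eta^{57},\qquad
\omega_3=-\eta^{47}-\eta^{56}.
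\end{gather*}
For $\alpha=\varphi$ we thus have $\alpha_2=\uom$ and
$\alpha=\alpha_0+\alpha_2$. Corollary \ref{cor:min} applies if $d\uom=0$ or if
$d\varphi=0$.

Define $J_i$ on $V$ by $g(J_i\cdot,\cdot)=\omega_i$. Equivalently,
$J_i=e_i\times\cdot$, where $g(a\times b,c)=\varphi(a,b,c)$. The formulae above
show that the $J_i$ are orthogonal complex structures, that
$\umu=\frac12\omega_i^2$, and that $J_jJ_i=J_k$ for every cyclic permutation
$(i,j,k)$ of $(1,2,3)$.

\subsection{Two identities}

Given $\pi\in G_H^+(3,M)$, use the notation \eqref{eq:frame} and set
\[
\cA_H(\pi):=\sum_ie_i\times w_i=\sum_iJ_iw_i,\qquad
\beta_\pi:=\sum_ie^i\wedge w_i^\flat .
\]
The sums $\sum_i e_i\times Te_i$ and $\sum_i e^i\wedge(Te_i)^\flat$ are traces,
so they take the same value in every orthonormal basis of $H_x$.

\begin{proposition}\label{prop:G2}
Every $\pi\in G_H^+(3,M)$ satisfies
\[
ve(\pi)-\uom(\vec v)=\tfrac12|\cA_H(\pi)|^2,\qquad
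\beta_\pi\wedge*\varphi=\beta_\pi\wedge\uth=-\ula\wedge i(\cA_H(\pi))\umu .
\]
Hence $\pi$ is adiabatic calibrated if and only if any one of $\cA_H(\pi)$,
$\beta_\pi\wedge*\varphi$, $\beta_\pi\wedge\uth$ vanishes.
\end{proposition}

\begin{proof}
For cyclic $(i,j,k)$ we have
$g(J_iw_i,J_jw_j)=-g(J_jJ_iw_i,w_j)=-\omega_k(w_i,w_j)$. Thus
\[
\tfrac12|\cA_H(\pi)|^2
=ve(\pi)-\omega_1(w_2,w_3)-\omega_2(w_3,w_1)-\omega_3(w_1,w_2)
=ve(\pi)-\uom(\vec v).
\]
For degree reasons, $\beta_\pi\wedge\umu=0$ and
$\beta_\pi\wedge\uth=\ula\wedge\sum_iw_i^\flat\wedge\omega_i$. Contracting
$\umu=\frac12\omega_i^2$ with $J_iw_i$ gives
$i(J_iw_i)\umu=-w_i^\flat\wedge\omega_i$, which proves the second identity.
\end{proof}

\subsection{Fueter maps}

Let $(\Sigma,g_\Sigma)$ be an oriented Riemannian $3$-manifold. Let
$\iota:\Sigma\to M$ be a positive horizontally projectable immersion such that
$p_H\circ\iota_*$ is an isometry. A positive orthonormal frame $a_1,a_2,a_3$ on
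$\Sigma$ then determines the complex structures
$I_i:=p_H(\iota_*a_i)\times\cdot$ on $\iota^*V$. The map $\iota$ is
\textbf{Fueter} if $\sum_iI_i\,p_V(\iota_*a_i)=0$.

\begin{corollary}[{\cite[Theorem 9.4]{KP}}]\label{cor:Fueter}
Such an immersion is Fueter if and only if it is adiabatic calibrated.
\end{corollary}

\begin{proof}
The vectors $p_H(\iota_*a_i)$ form an orthonormal basis of $H$, so
$\sum_iI_i\,p_V(\iota_*a_i)=\cA_H(\iota_*T\Sigma)$. Now apply Proposition
\ref{prop:G2}.
\end{proof}

\subsection{Mirror symmetry}

Let $B\subseteq\rl^3$ be open and contractible. Give $B\times T^4$ and
$B\times(T^4)^*$ the standard $G_2$-structures $\varphi$, $\varphi^*$ in their
respective coordinates $(x,z)$, $(x,y)$, with $H=TB$. Let $\uth^*$ be the
analogue of $\uth$ for $\varphi^*$. Given $u:B\to T^4$, choose a lift
$(u^4,\dots,u^7)$ to $\rl^4$. The \textbf{real Fourier--Mukai transform} of $u$
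is the connection $\nabla=d+\sqrt{-1}\sum_au^a\,dy^a$ on the trivial line bundle
over $B\times(T^4)^*$.

\begin{corollary}[{\cite[Theorem 8.4]{KP}}]\label{cor:mirror}
The following conditions are equivalent:
\begin{enumerate}
\item the graph of $u$ is adiabatic calibrated;
\item $\nabla$ is a $G_2$-instanton, i.e.\ $F_\nabla\wedge*\varphi^*=0$;
\item $F_\nabla\wedge\uth^*=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The tangent planes of the graph have
$\beta_\pi=\sum_{i,a}\partial_iu^a\,dx^i\wedge dz^a$. Replacing each $dz^a$ by
$dy^a$ turns $\beta_\pi$, $*\varphi$, $\uth$ into $-\sqrt{-1}F_\nabla$,
$*\varphi^*$, $\uth^*$. The claim then follows from Proposition \ref{prop:G2}.
\end{proof}

\end{document}
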